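\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\sssec}{\subsubsection}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Shv}{\on{Shv}}
\newcommand{\QC}{\on{QC}}
\newcommand{\Loc}{\on{Loc}}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\Rep}{\on{Rep}}
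\newcommand{\Sat}{\on{Sat}}
\newcommand{\Vect}{\on{Vect}}
\newcommand{\Hecke}{\on{Hecke}}
\newcommand{\Gr}{\on{Gr}}
\newcommand{\Nilp}{\on{Nilp}}
\newcommand{\Maps}{\on{Maps}}
\newcommand{\End}{\on{End}}
\newcommand{\Sing}{\on{Sing}}
\newcommand{\SSupp}{\on{SS}}
\newcommand{\pr}{\on{pr}}
\newcommand{\ev}{\on{ev}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\glob}{\mathrm{glob}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm{L}}}
\newcommand{\tbox}{\mathbin{\widetilde{\boxtimes}}}
\DeclareMathOperator*{\colim}{colim}

\title{Betti metaplectic spectral action via families of discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Park has shown that quasi-coherent sheaves on the stack of twisted local
systems for the metaplectic dual group act on twisted Betti sheaves on
$\Bun_G$ with nilpotent singular support. We give a short proof. We present
the acting category as a sifted colimit indexed by finite families of discs in
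the curve. Over such a family the twisted representations form a semisimple
category, so the abelian Satake equivalence suffices. The corresponding Hecke
kernels form an ordinary category, so higher coherences are automatic. The
argument is the same in every genus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \textbf{spectral action} diagonalizes all the Hecke operators on an
automorphic category at once, over the stack of $L$-parameters. In the
metaplectic theory both the sheaves and the $L$-parameters are twisted by
gerbes.
\medskip

Let $X$ be a connected smooth projective complex curve, $G$ a connected
complex reductive group, and $q$ a metaplectic parameter with dual data
$(H,\cG_Z)$. Let $\cA^q_G$ be the category of twisted sheaves on $\Bun_G$ with
nilpotent singular support, and $\Loc^{\cG_Z}_H$ the derived stack of twisted
$H$-local systems on $X$. The purpose of this paper is to give a short proof of
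the main theorem of \cite{Par}:

\begin{thm}\label{thm: main}
The category $\QC(\Loc^{\cG_Z}_H)$ acts canonically on $\cA^q_G$. The
restriction of this action along evaluation at a point $x\in X$ is the
metaplectic Hecke action at $x$.
\end{thm}

Theorem \ref{thm: precise} is a more precise version, which allows several
moving points and characterizes the action. The proof has three ingredients:

- a presentation of $\QC(\Loc^{\cG_Z}_H)$ by ordinary semisimple categories,
one for each finite family of discs in $X$;

- a single convolution category that contains the Hecke kernels with any number
of legs;

- the local constancy of Hecke functors with one leg.

\subsection{Earlier work}
The de Rham version of Theorem \ref{thm: main} is a conjecture of Gaitsgory and
Lysenko \cite[Sect.~9.6]{GL}. The untwisted Betti theorem is due to Nadler and
Yun \cite{NY}, and was recast in terms of factorization homology in
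\cite{GKRV}.
\medskip

Park \cite{Par} extends the method of \cite{GKRV} and works over the powers
$X^I$. This requires Satake functors on twisted representations in arbitrary
derived local systems on $X^I$. He builds them from the abelian equivalence of
\cite{Rei,Zha} by way of ind-constructible sheaves, a grading of the derived
Hecke category, and $t$-structures on its twists. Their coherence comes from
characterization lemmas and four operads. A 1-affineness theorem then leads
back from global sections to local systems of categories, with a separate
argument for $\mathbb{P}^1$.

\subsection{What changes over discs?}
None of these steps is needed if $X^I$ is replaced by products of discs.

\sssec{}
On a product of discs the dual gerbe is trivializable and local systems are
constant. Twisted representations therefore form a copy of the semisimple
category of representations of $H^I$. An additive functor out of it extends
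uniquely to the derived category, with no condition on the target.

\sssec{}
The Satake kernels are perverse up to a common shift. Their mapping spaces are
therefore discrete, and the compatibilities in the abelian Satake equivalence
are the only ones that have to be supplied.

\sssec{}
By local constancy, the Hecke functors over a product of discs are endofunctors
of $\cA^q_G$ itself. They form a cocone on the category of finite families of
discs. This category is sifted, so the colimit of the representation categories
can be computed among monoidal categories. It is $\QC(\Loc^{\cG_Z}_H)$, and the
theorem follows.

\subsection{Inputs and sources}
Our one metaplectic input is the abelian Satake equivalence, with the gerbes
that enter its statement. It is recalled in Sect.~\ref{ssec: Satake} and is
also the input of \cite{Par}. Otherwise we use standard results from
\cite{BZFN,KS,HA}. No result proved in \cite{Par} is used.
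\medskip

Several ideas come from elsewhere. That local constancy should give an action
of factorization homology is explained in \cite{NY}. Sifted colimits are used
for spectral actions in \cite{GKRV} and \cite[Ch.~X]{FS}, and the use of discs
follows \cite[Sect.~5.5]{HA}. Lemma \ref{lem: Loc} is the argument of
\cite{BZFN} with a gerbe added; the statement is also in \cite[Sect.~4]{Par}.
Generic isomorphisms of bundles go back to Drinfeld; see \cite{Bar}. The formal
direct images of Sect.~\ref{sec: convolution} are in the spirit of \cite{DG}.
The cotangent computation of Sect.~\ref{sec: nilpotent} is that of Nadler and
Yun; see \cite{Tay} for another account. We prove it in full because their
theorem does not cover twisted sheaves. Our contribution is the way these ideas
are combined.

\section{Preliminaries}

\subsection{Categories and sheaves}

\sssec{}
Categories are $\infty$-categories unless they are called ordinary, and $h$
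denotes the homotopy category. We enlarge the universe when necessary. Fix an
algebraically closed field $E$ of characteristic zero, a finite abelian group
$A$, and an embedding $\chi:A\hookrightarrow E^\times$. A DG category is a
$\Vect$-module in the category $\PrL$ of presentable categories.

\sssec{Sheaves with parameters}
On the automorphic side, a prestack is a presheaf of spaces on affine
$\mathbb{C}$-schemes of finite type. For a prestack $Y$ and a complex manifold
$T$, put
\[
\Shv(Y\times T):=\lim_{S\to Y}\Shv(S^{\mathrm{an}}\times T).
\]
Here $\Shv$ is the derived category of all sheaves of $E$-vector spaces, and
the limit is taken along $*$-pullbacks. Every pullback $f^*$ has a right
adjoint $f_*$.
\medskip

If $T$ is homeomorphic to a Euclidean space, then
$\pr^*:\Shv(Y)\to\Shv(Y\times T)$ is fully faithful. Its image consists of the
sheaves that are locally constant along $T$ (\cite[Proposition 2.7.8]{KS},
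\cite[Sect.~A.2]{HA}).

\sssec{Proper maps}\label{sssec: proper}
We call a map of prestacks \textbf{proper} if it is a composite of schematic
proper maps and of projections from total spaces of $A$-gerbes. This class is
stable under base change. For proper $f$, the functor $f_*$ commutes with
colimits and with base change, including base change in $T$, and satisfies the
projection formula. For schematic maps this is the proper base change theorem.
For a gerbe, $f_*$ is locally the functor of $A$-invariants.

\subsection{The metaplectic Satake equivalence}\label{ssec: Satake}
References to \cite{Zha} follow the numbering used in \cite{Par}.

\sssec{Gerbes}
The parameter $q$ is a map $BG\times X\to B^4A(1)$ of pointed \'etale stacks
over $X$. For a finite set $I$, let $\Hecke_I$ and $\Hecke^{\loc}_I$ be the
global and local Hecke stacks over $X^I$. We have the two projections
$p_1,p_2:\Hecke_I\to\Bun_G$ and the restriction
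$r:\Hecke_I\to\Hecke^{\loc}_I$.
\medskip

A $G$-bundle $P$ has a class $q(P)$ of degree four, whose trace along $X$
defines an $A$-gerbe $\cG^{\glob}$ on $\Bun_G$. A modification from $P$ to $P'$
trivializes $q(P')-q(P)$ away from the legs. The trace of the resulting class
with supports defines an $A$-gerbe $\cG^I$ on $\Hecke^{\loc}_I$. The gerbe
$\cG^I$ is additive under composition of modifications, and there is an
isomorphism
\begin{equation}\label{eq: gerbes}
p_1^*\cG^{\glob}+r^*\cG^I\simeq p_2^*\cG^{\glob}
\end{equation}
compatible with composition. These data are compatible with maps of finite
sets. See \cite[Sects.~1 and 7.1]{Zha}.

\sssec{The automorphic category}
Let $\cB\to\Bun_G$ be the total space of $\cG^{\glob}$. The group $A$ acts by
inertia on every sheaf on $\cB\times T$, and $\Shv(\cB\times T)$ is the direct
sum of its isotypic parts. The $\chi$-isotypic part is the category of twisted
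sheaves on $\Bun_G\times T$. Indeed, a local trivialization of the gerbe
identifies this part with untwisted sheaves, and changing the trivialization by
an $A$-torsor tensors with the associated local system of rank one.
\medskip

We write $\cA=\cA^q_G\subset\Shv(\cB)$ for the DG subcategory of
$\chi$-isotypic sheaves with singular support in the global nilpotent cone
$\Nilp$. It is closed under colimits.

\sssec{\'Etale families}
An \emph{\'etale family} is a finite family $u=(U_i)_{i\in I}$ of \'etale
$X$-schemes. Put $U_u=\prod_iU_i$. A morphism $u\to u'=(U'_j)_{j\in J}$ is a
map $f:I\to J$ together with $X$-maps $U'_{f(i)}\to U_i$. It induces a map
$U_{u'}\to U_u$. We attach two ordinary monoidal categories to $u$.
\medskip

The category $\Sat(u)$ consists of certain $\cG^I$-twisted constructible
sheaves with bounded support on $\Hecke^{\loc}_I\times_{X^I}U_u$. The pullback
of such a sheaf to the affine Grassmannian must be universally locally acyclic
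(ULA) over $U_u$, and perverse after a shift by $|I|$. The product is
convolution. A morphism $u\to u'$ acts by pullback to $U_{u'}$, followed by
extension by zero from the modifications that occur only at the legs in $f(I)$.
\medskip

The dual group $H$ is reductive over $E$. Let $Z$ be the torsion subgroup of
$Z_H(E)$, so that $\cG_Z$ is an \'etale $Z$-gerbe on $X$. The category
$\Rep(u)$ consists of representations of $H^I$ on local systems of finite rank
on $U_u$, twisted by $\cG_Z^{\boxtimes I}$. A morphism $u\to u'$ acts by
pullback and by restriction along $H^J\to H^I$.

\begin{thm}[{\cite[Theorem 2.3.2 and Remark 2.3.4]{Zha}}]\label{thm: Satake}
There are canonical $E$-linear monoidal equivalences $\Rep(u)\simeq\Sat(u)$,
natural in $u$. For $I=\varnothing$, the equivalence is the identity of the
category of finite-dimensional vector spaces.
\end{thm}

This is the Betti form of the theorem, as recalled in \cite[Sect.~6.1]{Par}. It
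is stated there over powers $U^I$. To obtain our form, take
$U=\coprod_iU_i$ and restrict to the open and closed subscheme $U_u$. We do not
need the commutativity constraints, so their signs play no role.

\section{The spectral category as a colimit over discs}

In this section we describe monoidal functors out of $\QC(\Loc^{\cG_Z}_H)$ in
terms of ordinary categories.

\subsection{Twisted local systems}
The group $BZ$ acts on $BH$, so a point $b\in B^2Z$ gives a twisted form $BH_b$
of $BH$. The twist of $\Rep(H)$ by $b$ is $\Rep(H)_b=\QC(BH_b)$. For a homotopy
type $Y$ with a map $\gamma:Y\to B^2Z$, the stack of twisted local systems is
the derived stack of sections of the associated $BH$-fibration:
\[
\Loc(Y)=\lim_{y\in Y}BH_{\gamma(y)}.
\]
The gerbe $\cG_Z$ defines $\gamma:\Sing X\to B^2Z$, and we write
$\Loc=\Loc(\Sing X)=\Loc^{\cG_Z}_H$.

\begin{lemma}\label{lem: Loc}
If $Y$ is a finite complex, then pullback gives an equivalence
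\[
\colim_{y\in Y}\Rep(H)_{\gamma(y)}\simeq\QC(\Loc(Y)),
\]
where the colimit is taken in symmetric monoidal DG categories.
\end{lemma}

\begin{proof}
We use three facts from \cite[Corollary 3.22, Proposition 3.24,
Theorem 4.7]{BZFN}. The stack $BH$ is perfect. A fiber product of perfect
stacks is perfect. The functor $\QC$ takes such a fiber product to a relative
tensor product.

Consider the spaces $Y$ over $B^2Z$ for which $\Loc(Y)$ is perfect and the
functor is an equivalence. They include the empty space and the points. They
are closed under pushouts, because the left side takes pushouts to relative
tensor products and $\Loc$ takes them to fiber products. Hence they include all
finite complexes.
\end{proof}

\subsection{Families of discs}

\sssec{}
A \textbf{disc} is an open subset of $X$ homeomorphic to $\mathbb{R}^2$. Let
$\cP$ be the category of finite, possibly empty, families $d=(D_i)_{i\in I}$ of
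discs. The discs may overlap. A morphism $d\to d'=(D'_j)_{j\in J}$ is a map
$f:I\to J$ such that $D'_{f(i)}\subset D_i$ for all $i$. Put $D_d=\prod_iD_i$.
A morphism $d\to d'$ induces a map $D_{d'}\to D_d$.

\sssec{}
Since a disc $D$ is contractible, the restriction of $\gamma$ to it is a point
$\gamma(D)\in B^2Z$. Put
\[
C(d)=\bigotimes_{i\in I}\Rep(H)_{\gamma(D_i)}.
\]
A morphism of $\cP$ acts by restricting to the smaller discs and tensoring
together the factors in each fiber of $f$. Evaluation gives compatible functors
$\ev_d^*:C(d)\to\QC(\Loc)$.
\medskip

Let $R(d)\subset C(d)$ be the ordinary subcategory of finite-dimensional
representations in degree zero. It is the category of twisted representations
of $H^I$ on local systems of finite rank on $D_d$.

\begin{prop}\label{prop: universal}
Let $\cE$ be a presentable stable monoidal category. The space of continuous
monoidal functors $\QC(\Loc)\to\cE$ is the limit, over $d\in\cP$, of the spaces
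of additive monoidal functors $R(d)\to\cE$.
\end{prop}

\begin{proof}
Let $\cP_1\subset\cP$ be the poset of single discs. The discs containing a
given point are cofiltered under inclusion. By the Seifert--van Kampen theorem
\cite[Theorem A.3.1]{HA}, the classifying space of $\cP_1$ is therefore
$\Sing X$. The functor from a category to its classifying space is cofinal. So
Lemma \ref{lem: Loc} gives $\QC(\Loc)=\colim_{\cP_1}C$ in symmetric monoidal DG
categories.

The category $\cP$ is obtained from $\cP_1$ by freely adjoining finite
coproducts, and $C$ preserves finite coproducts. Hence $C$ is the left Kan
extension of its restriction to $\cP_1$, and $\QC(\Loc)=\colim_{\cP}C$. Since
$\cP$ has finite coproducts, it is sifted. Sifted colimits of commutative and of
associative algebras are computed on the underlying objects
\cite[Sect.~3.2.3]{HA}. So this is also a colimit of associative algebras in
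$\PrL$.

Finally, $C(d)\simeq\Rep(H^I)$ is compactly generated by the objects of $R(d)$,
and these have no $\on{Ext}$ groups in nonzero degrees. Thus $C(d)$ is the
presentable stable category freely generated by the additive category $R(d)$.
This universal property is compatible with monoidal structures
\cite[Sects.~4.8.1 and 4.8.2]{HA}.
\end{proof}

\section{The convolution category}\label{sec: convolution}

In this section we construct one monoidal category of kernels for each
parameter space $T$. It will contain the Hecke kernels for every $I$, so that
all changes of legs become pullbacks in $T$.

\subsection{Generic modifications}

\sssec{}
Let $\cQ(S)$ be the following groupoid. Its objects are $G$-bundles on
$X\times S$. Its morphisms are isomorphisms defined away from a relative
effective Cartier divisor, two being equal if they agree away from a larger
one. Put
\[
\cH=\cB\times_{\cQ}\cB .
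\]
This is a groupoid over $\cB$, with projections $p_1,p_2$. Let $\cH^{(k)}$ be
the prestack of $k$ composable arrows and $m:\cH^{(k)}\to\cH$ the composition
map. For $k=0$ this is the unit $\cB\to\cH$.
\medskip

We call a map $f:W\to\cH$ \textbf{bounded} if $f$ and $p_2f$ are proper.

\sssec{}
Fix a closed embedding $G\subset\on{GL}_N$. Consider the closed substack of
$\Hecke_I$ on which the modification of the associated vector bundles and its
inverse have poles bounded by $n\Gamma$, where $\Gamma=\sum_ix_i$. It is locally
projective over $\Bun_G\times X^I$ under either projection. Let $\cH^n_I$ be
its pullback to $\cB\times\cB$.

\begin{lemma}\label{lem: closed}
The map $\cH^n_I\to\cH\times X^I$ is a closed embedding. The maps
$\cH^n_I\to\cH$ and $\cB\to\cH$ are bounded.
\end{lemma}

\begin{proof}
Take an $S$-point of $\cH\times X^I$. Its generic isomorphism extends to a map
of vector bundles $\cV\to\cV'(n\Gamma+\Delta)$ for some relative effective
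divisor $\Delta$. The poles are bounded by $n\Gamma$ exactly when the
restriction of this map to $\Delta$ vanishes. Since $\Delta$ is finite and flat
over $S$, this is a closed condition on $S$. The same holds for the inverse.
Where both conditions hold we have an isomorphism away from $\Gamma$. It
respects the $G$-structures because it does so on a schematically dense open
subset.

This proves the first assertion. The second follows because $X^I$ is proper and
$\cB\to\cH^0_\varnothing=\cB\times_{\Bun_G}\cB$ is an $A$-torsor.
\end{proof}

\subsection{Convolution}
Let $\cK(T)\subset\Shv(\cH\times T)$ be the full subcategory of direct images
along bounded maps. Let $\delta\in\cK(T)$ be the direct image of the constant
sheaf along the unit. For sheaves $K_1,\dots,K_k$ on $\cH\times T$, write
$K_1\tbox\cdots\tbox K_k$ for the tensor product of their pullbacks to
$\cH^{(k)}\times T$.

\begin{prop}\label{prop: convolution}
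The category $\cK(T)$ is monoidal with unit $\delta$ and acts on
$\Shv(\cB\times T)$ on the right. These structures are functorial for pullback
in $T$ and have the following properties.
\begin{enumerate}
\item The action is $F*K=p_{2*}(p_1^*F\otimes K)$, and it is continuous in $F$.
\item For $k\ge0$ we have
\[
\Maps(K,K_1*\cdots*K_k)=\Maps(m^*K,K_1\tbox\cdots\tbox K_k),
\]
compatibly with composition of such maps and with pullback in $T$.
\item The functor $\Vect\to\cK(T)$, $L\mapsto L\otimes\delta$, is monoidal and
induces the usual action of $\Vect$.
\end{enumerate}
\end{prop}

The idea is to make direct images formal, so that convolution becomes a tensor
product of bimodules. We then identify a formal direct image with the actual
one when the map is proper.

\begin{proof}
\emph{Step 1: formal direct images.}
For a prestack $Y$, let $\cT(Y)$ be the category of pairs
\[
(f:W\to Y,\ F\in\Shv(W\times T)).
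\]
A morphism $(W,F)\to(W',F')$ is a $Y$-map $g:W'\to W$ together with a map
$g^*F\to F'$. This is the Grothendieck construction of $\Shv(-\times T)$. It is
therefore symmetric monoidal \cite[Sects.~2.4.1 and 2.4.3]{HA}, with
\[
(W,F)\otimes(W',F')=(W\times_YW',F\boxtimes F'),
\]
where $\boxtimes$ is relative to $T$. A colimit in $\cT(Y)$ is computed by
taking the limit of the prestacks and then the colimit of the pulled back
sheaves. So geometric realizations exist, and they are preserved by $\otimes$
and by pullback in $T$.

For $Y$ over $\cQ$, the object $\mathbf{Y}=(Y,E)$ is a commutative algebra in
$\cT(\cQ)$. Its category of modules is $\cT(Y)$. Indeed, an action on $(W,F)$
gives a coaction $W\to Y\times_\cQ W$, that is, a lift $W\to Y$. This defines a
functor from $\mathbf{Y}$-modules to $\cT(Y)$. On both sides the forgetful
functor to $\cT(\cQ)$ is conservative and preserves geometric realizations, and
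the free object on $(W,F)$ is $(Y\times_\cQ W,\pr^*F)$. So the functor is an
equivalence by the Barr--Beck theorem \cite[Sect.~4.7.3]{HA}.

Let $\mathbf{B}=(\cB,E)$. Since $\mathbf{B}\otimes\mathbf{B}=(\cH,E)$, the
category $\cT(\cH)$ is the category of $\mathbf{B}$-bimodules. The relative
tensor product makes it a monoidal category acting on $\cT(\cB)$, functorially
in $T$ \cite[Sect.~4.4.3]{HA}. The bar construction gives
\[
(W,K)*(W',K')=(W\times_\cB W',K\boxtimes K'),
\]
where $W\times_\cB W'$ maps to $\cH$ by composition. The action is given by the
same formula.
\medskip

\emph{Step 2: localization.}
The functor $F\mapsto(Y,F)$ embeds $\Shv(Y\times T)$ fully faithfully in
$\cT(Y)$. Its right adjoint is $\rho(W,F)=f_*F$. Call a morphism $w$ of
$\cT(Y)$ a \emph{universal equivalence} if $\rho(w|_{Y'\times T'}\otimes F')$
is invertible for all $Y'\to Y$, $T'\to T$ and $F'\in\Shv(Y'\times T')$.

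Universal equivalences are preserved by three operations. The first is base
change. The second is the functor $g_\circ:\cT(Y)\to\cT(Y_1)$ that composes the
structure map with $g:Y\to Y_1$. Indeed, $g_\circ$ commutes with base change,
$g_\circ w\otimes F'=g_\circ(w\otimes g^*F')$, and $\rho g_\circ=g_*\rho$. The
third is tensoring with any object $(f:W\to Y,F)$, because
$w\otimes(W,F)=f_\circ(w|_W\otimes F)$.

The product and the action of Step 1 are composites of these operations. Let
$\overline{\cT}(Y)$ be the localization at the universal equivalences.
Localization commutes with finite products \cite[Proposition 4.1.7.2]{HA}.
Hence $\overline{\cT}(\cH)$ is monoidal and acts on $\overline{\cT}(\cB)$,
functorially in $T$.

The functor $\Maps((Y,F),-)=\Maps(F,\rho(-))$ inverts universal equivalences,
so it is unchanged by the localization. In particular $\Shv(Y\times T)$ is a
full subcategory of $\overline{\cT}(Y)$.
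\medskip

\emph{Step 3: bounded kernels.}
If $f:W\to Y$ is proper, the counit $(Y,f_*F)\to(W,F)$ is a universal
equivalence, by Sect.~\ref{sssec: proper}. So $\cK(T)$ is the full subcategory
of $\overline{\cT}(\cH)$ spanned by the pairs $(W,K)$ with $W\to\cH$ bounded.

If $f:W\to\cH$ and $f':W'\to\cH$ are bounded, so is $W\times_\cB W'\to\cH$.
Indeed, its composite with $p_2$ is a base change of $p_2f$ followed by
$p_2f'$. The map itself factors as
\[
W\times_\cB W'\longrightarrow\cH\times_{p_2,\,p_1f'}W'
\simeq\cH\times_{p_2,\,p_2f'}W'\longrightarrow\cH .
\]
The first arrow is a base change of $f$, the isomorphism is given by
composition in the groupoid, and the last arrow is a base change of $p_2f'$.
Thus $\cK(T)$ is a monoidal subcategory.

The object $(\cB,F)*(W,K)$ is $(W,(p_1f)^*F\otimes K)$, with the proper
structure map $p_2f$. It therefore lies in $\Shv(\cB\times T)$, and the
projection formula gives (1). Assertion (2) follows from the computation of
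mapping spaces in Step 2. Assertion (3) holds because $L\otimes\delta$ is the
bimodule $L\otimes\mathbf{B}$.
\end{proof}

\section{Satake kernels over discs}

In this section we turn Theorem \ref{thm: Satake} into a coherent system of
functors $R(d)\to\cK(D_d)$.

\subsection{Global kernels}\label{ssec: global}

\sssec{}
Let $u$ be an \'etale family and $K\in\Sat(u)$. By \eqref{eq: gerbes}, the
gerbe $r^*\cG^I$ is trivialized on $\cH^n_I$. For $n$ large, $r^*K$ is
therefore an untwisted sheaf on $\cH^n_I\times_{X^I}U_u$. By Lemma
\ref{lem: closed}, this is a closed substack of $\cH\times U_u$. Let
$\kappa(K)$ be the extension by zero.
\medskip

The sheaf $\kappa(K)$ does not depend on $n$. It lies in $\cK(U_u)$, being the
direct image of a sheaf on $\cH^n_I\times U_u$. The two inertia groups $A$ act
on it by $\chi^{-1}$ and $\chi$, and $-*\kappa(K)$ is the usual Hecke functor
on twisted sheaves. Extension by zero commutes with pullback, so $\kappa$ is
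natural in $u$.

\sssec{}\label{sssec: oplax}
For $K_1,\dots,K_k\in\Sat(u)$, consider the counit
$m^*(K_1*\cdots*K_k)\to K_1\tbox\cdots\tbox K_k$ on the iterated local Hecke
stack. Pull it back to the iterated global Hecke stack. By Proposition
\ref{prop: convolution}(2), we obtain a map
\begin{equation}\label{eq: oplax}
\kappa(K_1*\cdots*K_k)\longrightarrow\kappa(K_1)*\cdots*\kappa(K_k).
\end{equation}
These maps are compatible with composition and natural in $u$, because the
counits and the isomorphisms \eqref{eq: gerbes} are. They make
$\kappa:\Sat(u)\to h\cK(U_u)$ an oplax monoidal functor.
\medskip

For $k\ge1$ the map \eqref{eq: oplax} is invertible by proper base change.
Indeed, the global composition map is a base change of the local one, up to the
gerbes attached to the intermediate bundles. The inertia groups of these gerbes
act trivially on $\kappa(K_1)\tbox\cdots\tbox\kappa(K_k)$.
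\medskip

For $k=0$, note that $\delta$ is the direct image of the constant sheaf along
the $A$-torsor $\cB\to\cH^0_\varnothing$. It is a sum over the characters
$\psi$ of $A$, and the $\psi$-summand acts as the projection onto
$\psi$-isotypic sheaves. The map $\kappa(\mathbf{1})\to\delta$ is the inclusion
of the $\chi$-summand. In particular, it acts invertibly on $\chi$-isotypic
sheaves.

\subsection{Restriction to discs}

\sssec{}
A \emph{neighborhood} of $d=(D_i)$ is an \'etale family $u=(U_i)$ together with
lifts $D_i\to U_i^{\mathrm{an}}$ of the inclusions. The neighborhoods of $d$
form a filtered category. A morphism $d\to d'$ sends $u$ to the neighborhood
$u'$ in which $U'_j$ is the fiber product over $X$ of the $U_i$ with $f(i)=j$.
\medskip

Call an object of $\Rep(u)$ \emph{constant} if it comes from a representation
of $H^I$ by means of trivializations of $\cG_Z$ on the $U_i$.

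\begin{lemma}\label{lem: constant}
Restriction to $D_d$ identifies the full subcategory of constant objects in
$\colim_u\Rep(u)$ with $R(d)$. The identification is monoidal and natural in
$d$.
\end{lemma}

\begin{proof}
Every disc misses a point of $X$, and $\cG_Z$ is trivial on an affine curve. So
some neighborhood admits trivializations. Two trivializations on $U_i$ differ
by a $Z$-torsor. Since $D_i$ is simply connected, it lifts to a connected
component of this torsor, and on that component the trivializations agree.

Hence, for any one choice of trivializations, the constant objects of the
colimit form the essential image of the finite-dimensional representations of
$H^I$. In particular they are stable under tensor products and under the
morphisms of $\cP$. The functor from these representations to the colimit is
fully faithful, since we may take the $U_i$ connected. Its composite with
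restriction to $D_d$ is an equivalence.
\end{proof}

\sssec{}
Compose the inverse of this identification with Theorem \ref{thm: Satake}, with
$\kappa$, and with restriction to $D_d$. We obtain additive oplax monoidal
functors
\begin{equation}\label{eq: kernels}
R(d)\longrightarrow h\cK(D_d),\qquad V\longmapsto K_V,
\end{equation}
natural in $d$. Let $\cS(d)\subset\cK(D_d)$ be the full subcategory spanned by
the $K_V$ and the finite direct sums of copies of $\delta$. By
Sect.~\ref{ssec: global}, it is a monoidal subcategory, and it is preserved by
the morphisms of $\cP$.

\begin{prop}\label{prop: ordinary}
The category $\cS(d)$ is ordinary. Consequently \eqref{eq: kernels} is a
homotopy coherent system of oplax monoidal functors $R(d)\to\cS(d)$.
\end{prop}

\begin{proof}
Any two objects of $\cS(d)$ are extensions by zero from a common closed
substack $\cH^n_I\times_{X^I}D_d$. Locally in the smooth topology, this
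substack is the product of a chart of $\cB$ with a bounded part of the affine
Grassmannian over $D_d$. Both objects therefore become perverse after a shift
by $\dim\Bun_G+|I|$. Perverse sheaves have no negative $\on{Ext}$ groups, so
the mapping space between the two objects is discrete.

Thus $\cS(d)=h\cS(d)$. Ordinary categories form a full subcategory of all
categories, closed under products, so no further coherence data are required.
\end{proof}

\section{Nilpotent singular support}\label{sec: nilpotent}

In this section we prove the twisted form of the local constancy theorem of
\cite{NY}.

\begin{thm}\label{thm: nilpotent}
Let $D$ be a disc, $V\in R(D)$ and $F\in\cA$. Then $\pr^*F*K_V$ lies in
$\pr^*\cA\subset\Shv(\cB\times D)$.
\end{thm}

The sheaf $\pr^*F*K_V$ is $\chi$-isotypic, so it suffices to show that
\begin{equation}\label{eq: bound}
\SSupp(\pr^*F*K_V)\subset\Nilp\times\{\text{zero section}\}.
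\end{equation}
Indeed, by \cite[Proposition 5.4.5]{KS} the sheaf is then locally constant
along $D$, and is the pullback of a sheaf with nilpotent singular support.
\medskip

The kernel $K_V$ comes from some $K\in\Sat(U)$, where $U$ is a neighborhood of
$D$. The bound \eqref{eq: bound} is local on $D$, so we may assume that $U$ has
an \'etale coordinate. This identifies the affine Grassmannian over $D$ with
$\Gr\times D$, compatibly with the action of the arc group. Since $D$ is
contractible, the gerbe on $\Gr\times D$ is pulled back from $\Gr$.

\subsection{Two lemmas}

\begin{lemma}\label{lem: product}
On $\Gr\times D$, the sheaf $K$ is the pullback of an equivariant twisted sheaf
$K_0$ on $\Gr$.
\end{lemma}

\begin{proof}
We prove this for every equivariant constructible twisted sheaf $K$ that is ULA
over $D$ and supported on $Y\times D$, where $Y$ is a closed finite union of
orbits. We use induction on the number of orbits.

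Let $O$ be an open orbit in $Y$. By equivariance, $K|_{O\times D}$ is locally a
pullback from $D$. By local acyclicity it is locally constant, and hence it is
a pullback from $O$. Its extension by zero $K'$ is a pullback from $\Gr$, and
in particular it is ULA. The cone of $K'\to K$ is therefore equivariant, ULA,
and supported on $(Y\setminus O)\times D$. We conclude because pullbacks from
$\Gr$ are closed under extensions. The sheaf $K_0$ is a fiber of $K$, so it is
equivariant.
\end{proof}

For a dominant coweight $\mu$, let $\Hecke^\mu$ be the smooth stack of
modifications of type $\mu$ with one moving leg. We identify $\mathfrak{g}^*$
with $\mathfrak{g}$ by an invariant form, and regard covectors on $\Bun_G$ as
Higgs fields.

\begin{lemma}\label{lem: covector}
Let $(P,P',x,\alpha)$ be a point of $\Hecke^\mu$. Let $\varphi$ and $\varphi'$
be Higgs fields on $P$ and $P'$, and let $\theta\in T_x^*X$. Suppose that
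$\varphi$ is nilpotent and that
\[
p_1^*\varphi=p_2^*\varphi'+\theta
\]
on the tangent space of $\Hecke^\mu$ at this point. Then $\varphi'$ is
nilpotent and $\theta=0$.
\end{lemma}

\begin{proof}
Let $y\ne x$, and let $\xi$ be a section of the adjoint bundle on the punctured
formal disc at $y$. Regluing both $P$ and $P'$ at $y$ by $1+\epsilon\xi$ gives
a tangent vector that does not move $x$. Pairing with it gives
$\on{Res}_y\langle\varphi,\xi\rangle=\on{Res}_y\langle\varphi',\xi\rangle$. As
$\xi$ is arbitrary, $\alpha$ identifies $\varphi$ with $\varphi'$ away from
$x$. So $\varphi'$ is nilpotent.

Choose a coordinate $z$ centered at $x$, and trivializations of $P$ and $P'$ on
the formal disc in which $\alpha=z^\mu$. Write $\varphi'=a(z)\,dz$. Keep $P$
fixed and deform $\alpha$ to
\[
(z-\epsilon)^\mu=z^\mu(1-\epsilon\mu/z).
\]
This is a tangent vector to $\Hecke^\mu$. It moves $x$ by $\partial_z$ and
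deforms $P'$ by the class of $\pm\mu/z$. Pairing with it gives
$\theta(\partial_z)=\pm\langle a(0),\mu\rangle$.

Both $a(z)$ and $\on{Ad}(z^{-\mu})a(z)$ are regular at $z=0$, the latter
because it represents $\varphi$. So the components of $a(0)$ of positive
$\mu$-weight vanish. Thus $a(0)$ lies in a parabolic subalgebra whose Levi
factor $\mathfrak{l}$ is the centralizer of $\mu$. Since $a(0)$ is nilpotent,
so is its projection to $\mathfrak{l}$. This projection therefore lies in
$[\mathfrak{l},\mathfrak{l}]$, which is orthogonal to $\mu$. Hence $\theta=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: nilpotent}}

\sssec{}
We use three standard estimates \cite[Propositions 5.4.1, 5.4.4, 5.4.5]{KS};
see \cite{RS} for the passage to unbounded complexes.
\begin{enumerate}
\item The singular support of an external product lies in the product of the
singular supports.
\item The singular support of a smooth pullback is the pullback of the singular
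support.
\item For proper $f$, every covector in $\SSupp(f_*\cF)$ pulls back, at some
point of the fiber, to a covector in $\SSupp(\cF)$. For a closed embedding the
converse holds as well.
\end{enumerate}

On a singular analytic space, we define the singular support at a point as a
subset of the Zariski cotangent space, using a local embedding in a manifold of
minimal dimension. Every local embedding factors through a minimal one, so by
(3) any embedding computes it. Hence (1) and (2) hold on singular spaces, and
so does (3) for locally projective maps to a manifold. We pass to stacks by
smooth charts.

\sssec{}
Consider the sheaf $\cF=p_1^*F\otimes K_V$ on $Y=\cH^n_{\{*\}}\times_XD$. Let
$\Gr^n\subset\Gr$ be the corresponding bounded part. Trivialize the first
bundle to high order along the leg, and trivialize the gerbes locally. We find
that, locally in the smooth topology, $Y$ is $M\times D\times\Gr^n$, where $M$
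is a chart of $\cB$ and $p_1$ is the projection to $M$. The modifications of
type $\mu$ form the stratum $M\times D\times\Gr^\mu$.
\medskip

By Lemma \ref{lem: product}, in this chart we have
$\cF=F\boxtimes E_D\boxtimes K_0$. Since $K_0$ is equivariant, its singular
support annihilates the tangent spaces of the orbits. By (1) and (2), every
covector in $\SSupp(\cF)$ therefore restricts, on the stratum through its base
point, to $p_1^*\varphi$ for some nilpotent $\varphi$.
\medskip

The sheaf $\pr^*F*K_V$ is the direct image of $\cF$ along $Y\to\cB\times D$.
This map is a gerbe, along which $\cF$ descends, followed by a locally
projective map. Let $(\varphi',\theta)$ lie in the singular support of the
direct image. By (3), $p_2^*\varphi'+\theta$ lies in $\SSupp(\cF)$ at some point
of $Y$. We restrict it to the stratum through that point and apply Lemma
\ref{lem: covector}. This proves \eqref{eq: bound}. \qed

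\begin{cor}\label{cor: nilpotent}
For every $d\in\cP$, the action of $\cS(d)$ preserves
$\pr^*\cA\subset\Shv(\cB\times D_d)$.
\end{cor}

\begin{proof}
The kernels that preserve $\pr^*\cA$ include $\delta$ and $K_{\mathbf{1}}$.
They are closed under convolution, finite direct sums, and pullback in the
parameter space. Every object of $R(d)$ is a finite direct sum of tensor
products of objects that come from the $R(D_i)$ along the morphisms
$(D_i)\to d$. So the assertion follows from Theorem \ref{thm: nilpotent}.
\end{proof}

\section{Construction of the spectral action}

In this section we combine the preceding results to prove:

\begin{thm}\label{thm: precise}
There is an action of $\QC(\Loc)$ on the DG category $\cA$, together with
isomorphisms
\[
\pr^*(F\cdot\ev_d^*V)\simeq\pr^*F*K_V,
\qquad d\in\cP,\quad V\in R(d),\quad F\in\cA,
\]
coherently compatible with tensor products and with the morphisms of $\cP$.
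The action, together with these isomorphisms, is unique up to contractible
choice.
\end{thm}

Restricting these isomorphisms to a point of a single disc gives Theorem
\ref{thm: main}. Since $\QC(\Loc)$ is symmetric monoidal, we need not
distinguish right actions from left actions.

\begin{proof}
By Proposition \ref{prop: convolution} and Corollary \ref{cor: nilpotent}, the
assignment
\[
d\longmapsto(\cS(d),\ \pr^*\cA)
\]
is a functor from $\cP$ to monoidal categories equipped with a right module.
Since $D_d$ is homeomorphic to a Euclidean space, $\pr^*:\cA\to\pr^*\cA$ is an
equivalence, and it is natural in $d$. So the underlying diagram of module
categories is constant with value $\cA$. By \cite[Sect.~4.7.1]{HA}, we obtain a
compatible system of monoidal functors $\cS(d)\to\End(\cA)$. Here $\End(\cA)$
is the category of continuous endofunctors, composed from left to right.

Composing with the functors of Proposition \ref{prop: ordinary} gives a
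compatible system of additive oplax monoidal functors
\[
R(d)\longrightarrow\End(\cA).
\]
Their structure maps are invertible by Sect.~\ref{sssec: oplax}, so they are
monoidal. By Proposition \ref{prop: universal}, they extend uniquely to a
continuous monoidal functor $\QC(\Loc)\to\End(\cA)$.

It remains to check $E$-linearity. A module over $\QC(\Loc)$ in $\PrL$ is the
same as a module in DG categories, the DG structure being the restriction of
the action to $\Vect=C(\varnothing)$. We must identify this restriction with
the given action of $\Vect$ on $\cA$. It is determined by the functor
$L\mapsto L\otimes\kappa(\mathbf{1})$ on $R(\varnothing)$. The maps
$L\otimes\kappa(\mathbf{1})\to L\otimes\delta$ form a transformation of oplax
monoidal functors to the ordinary category $\cS(\varnothing)$, and they act
invertibly on $\cA$. We conclude by Proposition \ref{prop: convolution}(3).
\end{proof}

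\begin{rmk}
Suppose that $X=\mathbb{P}^1$ and that $\cG_Z$ has a nontrivial class
$a\in H^2(X,Z)=Z$. Then $\Loc$ is the fiber product of the two maps $BH\to H/H$
given by $1$ and $a$, so it is empty. This is observed in
\cite[Sect.~8.6]{Par}, where the case is then set aside. Since actions are
unital, Theorem \ref{thm: main} asserts in this case that $\cA^q_G=0$. The
proof above makes no exception for it, and so proves this vanishing as well.
\end{rmk}

\end{document}
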